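\documentclass{amsart}

\usepackage{amssymb, url, mathtools}

\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\VCon}{\mathsf{V}Con}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Mal'tsev products and congruence varieties]{Mal'tsev products and finitely based congruence varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

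\begin{abstract}
J\'onsson asked whether a nontrivial congruence variety can be finitely based without being the variety of distributive lattices or the variety of all lattices. Freese, and later Freese and Lipparini, ruled this out for large classes of congruence varieties. We show that the answer is nevertheless positive. The congruence variety of Polin's variety is defined by two lattice identities, and every lattice satisfying them embeds into the congruence lattice of a Polin algebra. One of the two identities alone defines a second congruence variety. Both examples are congruence varieties of Mal'tsev products of congruence distributive varieties.
\end{abstract}

\maketitle

\section{Introduction}

This paper applies the work of Penza and Romanowska~\cite{PR21,PR22} on Mal'tsev products to a problem about congruence lattices. What is needed from that work is recalled in Section~\ref{S:earlier}.

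The \emph{congruence variety} $\VCon \mcU$ of a variety $\mcU$ of algebras is the variety of lattices generated by the congruence lattices $\Con A$ of all $A \in \mcU$. Nation~\cite{N74} discovered that not every variety of lattices arises in this way. The trivial variety, the variety $\mcD$ of distributive lattices and the variety $\mcL$ of all lattices do, and all three are finitely based. J\'onsson asked whether there is any other finitely based congruence variety. (This is his Problem~9.12, as quoted in~\cite[Sec.~1]{FL24}.) The results obtained so far have been negative. Freese~\cite{F94} proved that there is no modular example. Freese and Lipparini~\cite{FL24} proved that an example could only come from a variety whose congruence lattices are all semidistributive.

We solve the problem by giving two examples. Consider the lattice identities
\begin{align}
x \wedge \bigl(y \vee (u \wedge (v \vee w))\bigr) &\leq y \vee (u \wedge x) \vee (u \wedge v) \vee (u \wedge w), \label{E:one}\\
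x \wedge (y \vee z) &\leq y \vee \bigl(x \wedge (z \vee (x \wedge y))\bigr). \label{E:two}
\end{align}
Let $\mcK_1$ be the variety of lattices defined by~\eqref{E:one}, and let $\mcK_2$ be the variety defined by~\eqref{E:one} and~\eqref{E:two}. We will show that
\[
\mcD \subsetneq \mcK_2 \subsetneq \mcK_1 \subsetneq \mcL,
\]
and that both $\mcK_1$ and $\mcK_2$ are congruence varieties. The smaller one is the congruence variety of Polin's variety~\cite{P77}. By a theorem of Day and Freese~\cite{DF80}, it is the least nonmodular congruence variety.

The examples come from Mal'tsev products. Let $\mcV$ and $\mcW$ be varieties of the same type, with $\mcW$ idempotent. An algebra $A$ lies in the \emph{Mal'tsev product} $\mcV \circ \mcW$ if it has a congruence whose quotient is in $\mcW$ and whose classes are in $\mcV$. One may always use the \emph{$\mcW$-replica congruence} $\varrho$, the least congruence of $A$ with quotient in $\mcW$. (See~\cite{M67}.) The idea that we take from Penza and Romanowska is to use two terms which coincide in $\mcW$ but act as different projections in $\mcV$. Such terms gather finitely many elements from different $\varrho$-classes into a single class, where the laws of $\mcV$ are available. In~\cite{PR21,PR22} this serves to show that $\mcV \circ \mcW$ is closed under homomorphic images. Here we gather the elements of a sequence witnessing a join of two congruences, and use congruence distributivity of $\mcV$. This yields~\eqref{E:one} and~\eqref{E:two}. To see that no further identities are needed, we start with a lattice satisfying them and build a member of a Mal'tsev product from its filters and ideals.

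Section~\ref{S:earlier} collects the earlier results that we use or extend. In Section~\ref{S:collecting} we introduce collecting pairs of varieties and derive congruence identities for their Mal'tsev products. Section~\ref{S:pairs} translates these identities into properties of filters and ideals. The main result, Theorem~\ref{T:main}, is proved in Section~\ref{S:main}. Its consequences, including the answer to J\'onsson's question, are the subject of Section~\ref{S:consequences}.

Lattice inequalities are treated as identities, and bases of lattice varieties are given relative to the lattice axioms. Filters and ideals are nonempty, and prime filters are proper. The factors of a Mal'tsev product always have a type without nullary operation symbols. For background on congruence varieties, see~\cite{J80}.

\section{A short account of earlier results}\label{S:earlier}

We begin with the sufficient condition of Penza and Romanowska. Only its binary form will be needed.

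\begin{theorem}[{\cite[Th.~3.3]{PR21}, a special case of \cite[Th.~4.1]{PR22}}]\label{T:PR}
Suppose that $\mcV$ and $\mcW$ are varieties of the same type and that $\mcW$ is idempotent. Suppose that some binary terms $f$ and $g$ satisfy $f(x,y) = x$ and $g(x,y) = y$ in $\mcV$, and $f(x,y) = g(x,y)$ in $\mcW$. Then $\mcV \circ \mcW$ is a variety.
\end{theorem}

Next we recall Polin's variety, in the form given to it by Day and Freese.

\begin{definition}\label{D:Polin}
Let $O$ be a Boolean algebra. For each $o \in O$, let $B_o$ be a Boolean algebra, possibly with one element. For $o \geq r$, let $h_{o,r} \colon B_o \to B_r$ be a homomorphism, such that $h_{o,o}$ is the identity and $h_{r,q} \circ h_{o,r} = h_{o,q}$. The set $\{(o,s) \mid o \in O,\ s \in B_o\}$ with the operations
\begin{align*}
(o,s) \wedge (r,t) &\coloneqq \bigl(o \wedge r,\ h_{o,o \wedge r}(s) \wedge h_{r,o \wedge r}(t)\bigr), & 1 &\coloneqq (1,1),\\
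(o,s)' &\coloneqq (o, \neg s), & (o,s)^+ &\coloneqq (\neg o, 1)
\end{align*}
is called a \emph{Polin algebra}.
\end{definition}

\noindent The isomorphic copies of Polin algebras form \emph{Polin's variety} $\mcP$. (See~\cite{DF80}.)

\begin{theorem}[Polin~\cite{P77}]\label{T:Polin}
The congruence variety $\VCon \mcP$ is not modular, and is different from $\mcL$.
\end{theorem}

\begin{theorem}[Day and Freese~\cite{DF80}]\label{T:DF}
If a variety $\mcU$ is not congruence modular, then $\VCon \mcP \subseteq \VCon \mcU$.
\end{theorem}

The two theorems below are the closest earlier results on J\'onsson's problem.

\begin{theorem}[{Freese~\cite[Th.~4]{F94}}]
The only nontrivial finitely based modular congruence variety is $\mcD$.
\end{theorem}

\begin{theorem}[{Freese and Lipparini~\cite[Th.~1.2]{FL24}}]\label{T:FL}
If $\VCon \mcU$ is finitely based and different from $\mcL$, then $\Con A$ is both join and meet semidistributive for each $A \in \mcU$.
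\end{theorem}

Of these five theorems, only Theorem~\ref{T:PR} enters the proof of Theorem~\ref{T:main}. The identity~\eqref{E:two} is not new. It belongs to a familiar sequence of identities implying meet semidistributivity (cf.~\cite{JR79}), and identities of this kind already occur in the study of $\mcP$ in~\cite{DF80}.

\section{Collecting pairs of varieties}\label{S:collecting}

\begin{definition}
Let $\mcV$ and $\mcW$ be varieties of the same type, with $\mcW$ idempotent. We call $(\mcV,\mcW)$ a \emph{collecting pair} if there is a binary term $x \cdot y$ such that
\begin{itemize}
\item[(a)] $\mcV \models x \cdot y = x$,
\item[(b)] $x \cdot y$ is a semilattice operation on each member of $\mcW$.
\end{itemize}
\end{definition}

\noindent The terms $f(x,y) \coloneqq x \cdot y$ and $g(x,y) \coloneqq y \cdot x$ satisfy the assumptions of Theorem~\ref{T:PR}. So the Mal'tsev product of a collecting pair is a variety. If $\mcW$ is equivalent to the variety of semilattices, one obtains the semilattice sums of~\cite{BPR20}. For our purposes $\mcW$ has to carry more structure.

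\begin{example}\label{Ex:W}
Consider the type with two ternary operation symbols $m$ and $p$. Let $\mcV_0$ be the variety defined by
\[
m(x,x,y) = m(x,y,x) = m(y,x,x) = x \quad \text{and} \quad p(x,y,z) = x.
\]
It has a majority term, so it is congruence distributive. For $i = 1,2$, let $\mcW_i$ be the idempotent variety generated by the algebra on $\{0,1\}$ with $m(x,y,z) = x \vee y \vee z$ and
\[
p(x,y,z) =
\begin{cases}
x \vee (y \wedge z) & \text{for } i = 1,\\
x \vee (\neg y \wedge z) & \text{for } i = 2.
\end{cases}
\]
Then $(\mcV_0,\mcW_1)$ is a collecting pair with $x \cdot y \coloneqq p(x,y,y)$, and $(\mcV_0,\mcW_2)$ is a collecting pair with $x \cdot y \coloneqq p(x,x,y)$. In both cases $x \cdot y = x \vee y$ on $\{0,1\}$.

The variety $\mcW_1$ is essentially the one studied by Baker~\cite{B79}. It is congruence distributive, with J\'onsson terms
\[
x, \quad p(x,y,z), \quad p(x,z,z), \quad p(z,y,x), \quad z.
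\]
In the generator of $\mcW_2$ one has $p(x,p(x,y,z),z) = x \vee (y \wedge z)$. Hence $\mcW_2$ is congruence distributive too.
\end{example}

\begin{example}\label{Ex:reduct}
In a Polin algebra $A$, consider the term operations
\[
m(x,y,z) \coloneqq \bigl((x \wedge y)' \wedge (y \wedge z)' \wedge (z \wedge x)'\bigr)', \qquad
p(x,y,z) \coloneqq x \wedge (y \wedge z^+)^+.
\]
On each set $\{o\} \times B_o$, the first is a majority operation and the second is the first projection. On first coordinates they induce $x \wedge y \wedge z$ and $x \wedge (\neg y \vee z)$. Complementation in $O$ turns these into the two Boolean operations used to define $\mcW_2$. Thus the reduct $(A,m,p)$ belongs to $\mcV_0 \circ \mcW_2$. Since $\Con A$ is a sublattice of $\Con (A,m,p)$, we get
\[
\VCon \mcP \subseteq \VCon (\mcV_0 \circ \mcW_2).
\]
\end{example}

For the rest of this section, let $(\mcV,\mcW)$ be a collecting pair, and let $A \in \mcV \circ \mcW$ have the $\mcW$-replica congruence $\varrho$. For $a \in A$ and $\theta \in \Con A$, put
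\[
\bar a \coloneqq a/\varrho \quad \text{and} \quad \bar\theta \coloneqq (\theta \vee \varrho)/\varrho.
\]
We order $A/\varrho$ by setting $o \leq r$ if $o \cdot r = o$.

\begin{lemma}\label{L:bar}
For $a,b \in A$ and $\theta \in \Con A$,
\[
(\bar a, \bar b) \in \bar\theta \quad \iff \quad (a \cdot b, a) \in \theta \ \text{ and } \ (b \cdot a, b) \in \theta.
\]
The map $\theta \mapsto \bar\theta$ is a lattice homomorphism from $\Con A$ to $\Con (A/\varrho)$.
\end{lemma}
\begin{proof}
By Theorem~\ref{T:PR}, the algebra $A/\theta$ belongs to $\mcV \circ \mcW$. Its $\mcW$-replica congruence is $(\theta \vee \varrho)/\theta$. If $(\bar a,\bar b) \in \bar\theta$, then $a/\theta$ and $b/\theta$ lie in one class of this congruence. That class satisfies $x \cdot y = x$, which gives the right-hand side. Conversely, the right-hand side implies that both $\bar a$ and $\bar b$ are $\bar\theta$-related to $\bar a \cdot \bar b = \bar b \cdot \bar a$.

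The map $\theta \mapsto \bar\theta$ preserves joins by its definition, and preserves meets by the equivalence just proved.
\end{proof}

The next lemma explains the name of collecting pairs.

\begin{lemma}\label{L:collect}
Assume that $\mcV$ is congruence distributive, and let $\xi,\alpha,\beta \in \Con A$. Let $c_0,\dots,c_n,e \in A$ be such that $(c_0,c_n) \in \xi$, $(c_{i-1},c_i) \in \alpha \cup \beta$ for $1 \leq i \leq n$, and $\bar e \leq \bar c_i$ for $0 \leq i \leq n$. Then
\[
(c_0 \cdot e,\ c_n \cdot e) \in (\xi \wedge \alpha) \vee (\xi \wedge \beta).
\]
\end{lemma}
\begin{proof}
All the elements $c_i \cdot e$ belong to the class $C \coloneqq e/\varrho$, which is a member of $\mcV$. The map $x \mapsto x \cdot e$ preserves congruences. So the pair $(c_0 \cdot e, c_n \cdot e)$ belongs to $\xi|_C \wedge (\alpha|_C \vee \beta|_C)$, computed in $\Con C$. The claim follows since $\Con C$ is distributive.
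\end{proof}

\begin{proposition}\label{P:sound}
Let $(\mcV,\mcW)$ be a collecting pair of congruence distributive varieties.
\begin{itemize}
\item[(a)] The congruence variety of $\mcV \circ \mcW$ is contained in $\mcK_1$.
\item[(b)] If there is a term $t$ such that
\begin{equation}\label{E:t}
\mcW \models t(x,y,y) = x \quad \text{and} \quad \mcW \models t(x,x,y) = x \cdot y,
\end{equation}
then it is contained in $\mcK_2$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\xi,\alpha,\beta \in \Con A$ and $\tau \coloneqq (\xi \wedge \alpha) \vee (\xi \wedge \beta)$. For a pair $(a,b) \in \xi \wedge (\alpha \vee \beta)$, choose a sequence $a = c_0, \dots, c_n = b$ with $(c_{i-1},c_i) \in \alpha \cup \beta$. Let $e$ be the product of $c_0,\dots,c_n$, bracketed in any way. Then $\bar e \leq \bar c_i$ and $(\bar c_i,\bar e) \in \bar\alpha \vee \bar\beta$ for all $i$.

(a) Suppose that $\beta = \mu \wedge (\nu \vee \omega)$, and put $\sigma \coloneqq \alpha \vee (\mu \wedge \nu) \vee (\mu \wedge \omega)$. The lattice $\Con(A/\varrho)$ is distributive, so Lemma~\ref{L:bar} gives $\bar\sigma = \bar\alpha \vee \bar\beta$. By Lemmas~\ref{L:bar} and~\ref{L:collect},
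\[
a \ \mathrel{\sigma} \ a \cdot e \ \mathrel{\tau} \ b \cdot e \ \mathrel{\sigma} \ b.
\]
As $\tau \leq \alpha \vee (\mu \wedge \xi)$, we obtain $(a,b) \in \sigma \vee (\mu \wedge \xi)$. This proves~\eqref{E:one}.

(b) We first show that for $o,q \in A/\varrho$ with $(o,q) \in \bar\alpha \vee \bar\beta$, there is $r \in A/\varrho$ such that
\begin{equation}\label{E:permute}
o \ \mathrel{\bar\alpha} \ r \ \mathrel{\bar\beta} \ r \cdot q.
\end{equation}
For $q = o$ take $r = o$. Suppose that $r$ works for $q$. If $(q,q') \in \bar\beta$, then $r$ also works for $q'$. If $(q,q') \in \bar\alpha$, put $r' \coloneqq t(r, r \cdot q, r \cdot q')$. By~\eqref{E:t},
\[
r' \ \mathrel{\bar\alpha} \ t(r, r \cdot q, r \cdot q) = r
\quad \text{and} \quad
r' \ \mathrel{\bar\beta} \ t(r,r,r \cdot q') = r \cdot q'.
\]
Multiplying the second relation by $q'$, we get $(r' \cdot q', r \cdot q') \in \bar\beta$. So $r'$ works for $q'$, and~\eqref{E:permute} follows by induction.

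We have to show that $(a,b)$ lies in $\lambda \coloneqq \alpha \vee (\xi \wedge (\beta \vee (\xi \wedge \alpha)))$. Note that $\tau \leq \lambda$ and $\tau \leq \xi \wedge (\alpha \vee \beta)$. Distributivity of $\Con(A/\varrho)$ gives $(\bar a,\bar b) \in \bar\tau$, so $(a \cdot b, a)$ and $(b \cdot a, b)$ are in $\tau$ by Lemma~\ref{L:bar}. We may therefore replace $(a,b)$ by $(a \cdot b, b \cdot a)$ before choosing the $c_i$, and assume that $\bar a = \bar b$.

By~\eqref{E:permute}, there is $d \in A$ with $\bar a \mathrel{\bar\alpha} \bar d \mathrel{\bar\beta} \bar d \cdot \bar e$. Put
\[
a_1 \coloneqq a \cdot d, \qquad b_1 \coloneqq b \cdot d, \qquad e_1 \coloneqq d \cdot e.
\]
Then $(a_1,b_1) \in \xi$, and Lemma~\ref{L:bar} gives $(a,a_1), (b,b_1) \in \alpha$. The element $\bar a_1 = \bar b_1 = \bar a \cdot \bar d$ is $\bar\beta$-related to $\bar a \cdot \bar d \cdot \bar e = \bar e_1$. Use Lemma~\ref{L:bar} again, and apply Lemma~\ref{L:collect} to $c_0 \cdot d, \dots, c_n \cdot d$ and $e_1$. This gives
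\[
a_1 \ \mathrel{\beta} \ a_1 \cdot e_1 \ \mathrel{\tau} \ b_1 \cdot e_1 \ \mathrel{\beta} \ b_1.
\]
Hence $(a_1,b_1) \in \xi \wedge (\beta \vee \tau) = \xi \wedge (\beta \vee (\xi \wedge \alpha))$, and so $(a,b) \in \lambda$.
\end{proof}

The variety $\mcW_2$ satisfies~\eqref{E:t} with $t \coloneqq p$. Thus Examples~\ref{Ex:W} and~\ref{Ex:reduct} give the following.

\begin{corollary}\label{C:sound}
One has $\VCon(\mcV_0 \circ \mcW_1) \subseteq \mcK_1$ and
\[
\VCon \mcP \subseteq \VCon(\mcV_0 \circ \mcW_2) \subseteq \mcK_2.
\]
\end{corollary}

\section{Maximal pairs}\label{S:pairs}

Let $L$ be a lattice, and let $X$ be the set of its prime filters. For $a \in L$, put $\wh a \coloneqq \{P \in X \mid a \in P\}$. The map $a \mapsto \wh a$ takes joins to unions and meets to intersections. It is injective only if $L$ is distributive. To separate the elements of an arbitrary lattice we use the maximal pairs of Urquhart~\cite{U78}.

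\begin{definition}
A \emph{maximal pair} of $L$ is a pair $\pi = (F,I)$ consisting of a filter $F$ and an ideal $I$ disjoint from it, such that
\begin{itemize}
\item[(M1)] for each $u \notin F$, there is $x \in F$ with $x \wedge u \in I$,
\item[(M2)] for each $u \notin I$, there is $y \in I$ with $y \vee u \in F$.
\end{itemize}
For such a pair, put
\[
D(\pi) \coloneqq \{a \in L \mid z \in F \cup I \text{ for all } z \leq a\}
\quad \text{and} \quad
S(\pi) \coloneqq \bigcup_{a \in D(\pi)} \wh a.
\]
\end{definition}

A filter and an ideal that are disjoint can always be enlarged to a maximal pair. One applies Zorn's Lemma first to the ideal and then to the filter. Since $I \subseteq D(\pi)$, we have
\begin{equation}\label{E:inI}
a \in I \quad \Rightarrow \quad \wh a \subseteq S(\pi).
\end{equation}
The identity~\eqref{E:one} says that $F$ behaves as a prime filter within the range given by $S(\pi)$.

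\begin{proposition}\label{P:prime}
Let $L \in \mcK_1$, and let $\pi = (F,I)$ be a maximal pair of $L$. If $\wh a \cup \wh b \subseteq S(\pi)$ and $a \vee b \in F$, then $a \in F$ or $b \in F$.
\end{proposition}
\begin{proof}
We first check that for $u,v,w \in L$,
\begin{equation}\label{E:decided}
u \wedge v,\ u \wedge w \in F \cup I \quad \Rightarrow \quad u \wedge (v \vee w) \in F \cup I.
\end{equation}
Replacing $u$ by $u \wedge (v \vee w)$, we may assume that $u \leq v \vee w$. Suppose that $u \notin F \cup I$. Then $u \wedge v$ and $u \wedge w$ are not in $F$, so they are in $I$. Choose $x$ and $y$ by (M1) and (M2). The left-hand side of~\eqref{E:one} is then in $F$, while its right-hand side is in $I$. This is a contradiction.

The set $D \coloneqq D(\pi)$ is nonempty and closed downwards. Suppose that $u \wedge v$ and $u \wedge w$ are in $D$, and let $z \leq u \wedge (v \vee w)$. Then $z \wedge v$ and $z \wedge w$ are in $F \cup I$, so~\eqref{E:decided} gives $z \in F \cup I$. Thus
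\begin{equation}\label{E:semiprime}
u \wedge v,\ u \wedge w \in D \quad \Rightarrow \quad u \wedge (v \vee w) \in D.
\end{equation}

This is the defining property of the semiprime ideals of Rav~\cite{R89}, and we repeat the separation argument known for them. Let $c \notin D$. Choose a filter $P$ containing $c$ and maximal among the filters disjoint from $D$. If $v,w \notin P$, then there is $u \in P$ with $u \wedge v, u \wedge w \in D$. By~\eqref{E:semiprime}, $v \vee w \notin P$. So $P$ is prime, and $P \in \wh c \setminus S(\pi)$.

Consequently, the assumption $\wh a \cup \wh b \subseteq S(\pi)$ implies $a \vee b \in D$. Hence $a,b \in F \cup I$. As $a \vee b \in F$, they cannot both be in $I$.
\end{proof}

If~\eqref{E:two} holds as well, then one can move any element outside $F$ into the ideal without losing any part of $F$ or of $S(\pi)$.

\begin{proposition}\label{P:successor}
Let $L \in \mcK_2$, let $\pi = (F,I)$ be a maximal pair of $L$, and let $t \in L \setminus F$. Then there is a maximal pair $\pi' = (F',I')$ such that $F \subseteq F'$, $t \in I'$ and $S(\pi) \subseteq S(\pi')$.
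\end{proposition}
\begin{proof}
Substituting $a,d,b,d,a$ for $x,y,u,v,w$ in~\eqref{E:one}, we obtain
\begin{equation}\label{E:sdjoin}
a \wedge \bigl(d \vee (b \wedge (d \vee a))\bigr) \leq d \vee (a \wedge b).
\end{equation}
Let $I'$ be an ideal containing $t$ and maximal among the ideals disjoint from $F$. Then
\begin{equation}\label{E:maxI}
\text{for each } u \notin I', \text{ there is } c \in I' \text{ with } c \vee u \in F.
\end{equation}
Define
\[
F' \coloneqq \{a \in L \mid x \wedge a \notin I' \text{ for all } x \in F\}.
\]
This set is closed upwards, contains $F$ and is disjoint from $I'$. It is also closed under meets with members of $F$. To show that it is a filter, it is therefore enough to show that $a \wedge b \notin I'$ for all $a,b \in F'$.

By~\eqref{E:maxI}, there is $c \in I'$ with $c \vee a \in F$. Since $b \in F'$, we have $b \wedge (c \vee a) \notin I'$. So there is $d \in I'$ with $d \vee (b \wedge (c \vee a)) \in F$. We may assume that $d \geq c$, and then $d \vee (b \wedge (d \vee a)) \in F$. Since $a \in F'$, the left-hand side of~\eqref{E:sdjoin} is not in $I'$. Hence $a \wedge b \notin I'$, as required. The pair $\pi' \coloneqq (F',I')$ satisfies (M1) by the definition of $F'$, and (M2) by~\eqref{E:maxI}.

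Now suppose that some $y \in I$ lies outside $F' \cup I'$. There are $x \in F$ with $x \wedge y \in I'$, and $z \in I'$ with $y \vee z \in F$. Enlarging $z$ within $I'$, we may assume that $x \wedge y \leq z$. As $z \notin F$, condition (M1) for $\pi$ allows us to decrease $x$ within $F$ so that also $x \wedge z \in I$. By~\eqref{E:two},
\[
x \wedge (y \vee z) \leq y \vee (x \wedge z).
\]
The left-hand side is in $F$ and the right-hand side is in $I$, a contradiction. Thus $F \cup I \subseteq F' \cup I'$. It follows that $D(\pi) \subseteq D(\pi')$, and so $S(\pi) \subseteq S(\pi')$.
\end{proof}

\section{Two finitely based congruence varieties}\label{S:main}

We can now show that the inclusions of Corollary~\ref{C:sound} are equalities.

\begin{theorem}\label{T:main}
Let $\mcV_0$, $\mcW_1$ and $\mcW_2$ be the varieties of Example~\ref{Ex:W}.
\begin{itemize}
\item[(a)] The congruence variety of $\mcV_0 \circ \mcW_1$ is $\mcK_1$.
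\item[(b)] The varieties $\mcP$ and $\mcV_0 \circ \mcW_2$ both have the congruence variety $\mcK_2$. Moreover, each lattice in $\mcK_2$ embeds into the congruence lattice of a Polin algebra, which may be chosen finite if the lattice is finite.
\end{itemize}
\end{theorem}
\begin{proof}
Given a lattice $L$ and a positive integer $N$, we construct an algebra $A$ and congruences $\theta_a$ of $A$ for $a \in L$. Two cases are treated at the same time:
\begin{itemize}
\item[] \emph{Case 1}: $L \in \mcK_1$ and $N$ is arbitrary;
\item[] \emph{Case 2}: $L \in \mcK_2$ and $N = 1$.
\end{itemize}

Regard the set $X$ of prime filters of $L$ as an alphabet. For $S \subseteq X$, let $S^*$ be the set of words over $S$, including the empty word $\varepsilon$. Juxtaposition of sets of words denotes concatenation. A \emph{subword} of a word is obtained by deleting letters at arbitrary positions. Let $E$ be the set of words of length at most $N$. A \emph{level} is a nonempty subset of $E$ closed under subwords. Unions and intersections of two levels are levels. For $a \in L$, let $E_a$ be the set of nonempty words in $E$ whose last letter is in $\wh a$. For levels $T$ and $U$, put
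\[
T^a \coloneqq (T\,\wh a^{\,*}) \cap E, \qquad\qquad T \equiv_a U \ \iff \ T \setminus E_a = U \setminus E_a.
\]
The set $T^a$ grows with both $T$ and $a$. Since $E_{a \wedge b} = E_a \cap E_b$, the relation $\equiv_{a \wedge b}$ is the intersection of $\equiv_a$ and $\equiv_b$.

A \emph{chain} of length $n \geq 1$ is a sequence $c = (\pi_1,\dots,\pi_n)$ of maximal pairs $\pi_i = (F_i,I_i)$ of $L$, such that $F_1 \subseteq \dots \subseteq F_n$ and
\begin{itemize}
\item[] in Case 1, $n \leq N$;
\item[] in Case 2, $S(\pi_1) \subsetneq \dots \subsetneq S(\pi_n)$.
\end{itemize}
Put $F_c \coloneqq F_n$ and $S_c \coloneqq S(\pi_n)$. The chain $c$ \emph{covers} a level $T$ if
\[
T \subseteq S(\pi_1)^* \cdots S(\pi_n)^*.
\]
In that case, every chain extending $c$ covers $T$. Let $\mcC_T$ be the set of chains covering $T$. For $c \in \mcC_T$, let $c|T$ be the shortest nonempty initial segment of $c$ that covers $T$.

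The remaining argument has eight parts.

\smallskip
\textbf{A}. \emph{The set $T^a$ is the largest level contained in $T \cup E_a$. One has $T \equiv_a T^a$, and $T \equiv_a U$ holds precisely if $T^a = U^a$.}

\smallskip
Clearly $T^a$ is a level, and $T \subseteq T^a \subseteq T \cup E_a$. Let $w$ belong to a level contained in $T \cup E_a$. Write $w = w'v$, where $v$ is the longest suffix of $w$ lying in $\wh a^{\,*}$. Then $w'$ belongs to that level but not to $E_a$. So $w' \in T$ and $w \in T^a$. This proves the first statement. The others follow, since $T \equiv_a U$ means that $T \cup E_a = U \cup E_a$.

\smallskip
\textbf{B}. \emph{If $T = T^a$, $c \in \mcC_T$ and $c = c|T$, then $\wh a \subseteq S_c$.}

\smallskip
Let $c = (\pi_1,\dots,\pi_n)$, write $S_i \coloneqq S(\pi_i)$, and let $P \in \wh a$. The one-letter word $P$ belongs to $T^a = T$, so $P \in S_i$ for some $i$. This settles Case 2, and also Case 1 with $n = 1$.

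Consider Case 1 with $n > 1$. Since $c = c|T$, some word $w \in T$ lies outside $R \coloneqq S_1^* \cdots S_{n-1}^*$. Put $i_0 \coloneqq 1$. For $k = 1,\dots,n-1$, let $i_k$ be the first position in $w$ such that $i_k \geq i_{k-1}$ and the letter at $i_k$ is not in $S_k$. This position exists, since otherwise $w \in S_1^* \cdots S_k^*$. Let $v$ be the subword of $w$ on the set of positions $\{i_1,\dots,i_{n-1}\}$.

We claim that $v \notin R$. Otherwise, fix a factorization of $v$ according to $R$, and let $j_k \leq n-1$ be the number of the factor containing the position $i_k$. Then $j_1 \leq \dots \leq j_{n-1}$ and $j_k \neq k$ for each $k$. By induction $j_k \geq k+1$, which is impossible for $k = n-1$.

The word $v$ is in $T$, and the word $vP$ has length at most $n \leq N$. Hence $vP \in T^a = T \subseteq R\,S_n^*$. The set $R$ is closed under subwords, so $vP \notin R$. Therefore the last letter $P$ belongs to $S_n$.

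\smallskip
\textbf{C}. \emph{Let $c \in \mcC_T$ have length $n$, where $n < N$ in Case 1. If $a \notin F_c$, then $c$ is an initial segment of a chain $c' \in \mcC_{T^a}$ of length at most $n+1$ with $a \notin F_{c'}$.}

\smallskip
If $\wh a \subseteq S_c$, take $c' \coloneqq c$. Otherwise choose a maximal pair $\pi' = (F',I')$ with $F_c \subseteq F'$ and $a \in I'$. In Case 2, choose it by Proposition~\ref{P:successor}, so that $S_c \subseteq S(\pi')$. By~\eqref{E:inI}, $\wh a \subseteq S(\pi')$, and in particular $S(\pi') \neq S_c$. Appending $\pi'$ to $c$ thus gives a chain $c'$ with the required properties.

\smallskip
\textbf{D}. \emph{The algebra $A$ and its congruences $\theta_a^k$.}

\smallskip
For a level $T$, let $B_T$ be the Boolean algebra of all maps $s \colon \mcC_T \to \{0,1\}$ such that $s(c) = s(c|T)$ for all $c \in \mcC_T$. Equivalently, the value of $s$ does not change when a chain in $\mcC_T$ is extended. If $T \subseteq U$, then $\mcC_U \subseteq \mcC_T$, and restriction is a homomorphism from $B_T$ to $B_U$. We suppress these restrictions in the notation. Put
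\[
A \coloneqq \{(T,s) \mid T \text{ is a level},\ s \in B_T\}.
\]

In Case 1, for $x_i = (T_i,s_i)$ define
\begin{align*}
m(x_1,x_2,x_3) &\coloneqq \bigl(T_1 \cup T_2 \cup T_3,\ (s_1 \wedge s_2) \vee (s_2 \wedge s_3) \vee (s_3 \wedge s_1)\bigr),\\
p(x_1,x_2,x_3) &\coloneqq \bigl(T_1 \cup (T_2 \cap T_3),\ s_1\bigr).
\end{align*}
The first projection maps $A$ homomorphically onto a member of $\mcW_1$, and the classes of its kernel are in $\mcV_0$. So $A \in \mcV_0 \circ \mcW_1$.

In Case 2, the levels are the sets $\{\varepsilon\} \cup Y$ with $Y \subseteq X$. Ordered by reverse inclusion, they form a Boolean algebra. Hence Definition~\ref{D:Polin}, applied to the algebras $B_T$ and the restrictions, makes $A$ a Polin algebra. If $L$ is finite, then there are only finitely many levels and chains, so $A$ is finite.

For $a \in L$ and $k \in \{1,2,\dots,\infty\}$, let $(T,s) \mathrel{\theta_a^k} (U,r)$ mean that
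\begin{itemize}
\item[(i)] $T \equiv_a U$,
\item[(ii)] $s(c) = r(c)$ for each $c \in \mcC_{T^a}$ of length at most $k$ with $a \notin F_c$.
\end{itemize}
By \textbf{A}, condition (i) says that $T^a = U^a$, so $\theta_a^k$ is an equivalence relation. Each basic operation of $A$ has the form
\[
\bigl((T_i,s_i)\bigr)_i \ \mapsto \ (T,s),
\]
where $T$ is obtained from the $T_i$ by operations that preserve $\equiv_a$, and $s$ is a fixed Boolean combination of some of the $s_i$. For each $s_i$ that is used, one has $T_i \subseteq T$, and hence $\mcC_{T^a} \subseteq \mcC_{T_i^a}$. So the operation preserves both (i) and (ii), and $\theta_a^k$ is a congruence. Directly from the definition,
\begin{equation}\label{E:monotone}
a \leq b \ \text{ and } \ k \geq l \quad \Rightarrow \quad \theta_a^k \leq \theta_b^l.
\end{equation}
Put $\theta_a \coloneqq \theta_a^\infty$.

\smallskip
\textbf{E}. \emph{For all $a,b \in L$, one has $\theta_{a \vee b} = \theta_a \vee \theta_b$.}

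\smallskip
One inclusion follows from~\eqref{E:monotone}. For the other, let $(T,s) \mathrel{\theta_{a \vee b}} (U,r)$, and put $V \coloneqq T^{a \vee b} = U^{a \vee b}$. Words in $E$ have length at most $N$. So $V$ is obtained from $T$ by applying the operators $(-)^a$ and $(-)^b$ alternately, $N$ times each. Every element $(Z,q)$ of $A$ is $\theta_a$-related to $(Z^a,q)$ and $\theta_b$-related to $(Z^b,q)$. Hence $\theta_a \vee \theta_b$ relates $(T,s)$ to $(V,s)$, and likewise $(U,r)$ to $(V,r)$.

Define $q \in B_V$ by
\[
q(c) \coloneqq
\begin{cases}
r(c) & \text{if } a \in F_{c|V},\\
s(c) & \text{otherwise.}
\end{cases}
\]
Since $F_{c|V} \subseteq F_c$, we have $(V,s) \mathrel{\theta_a} (V,q)$. It remains to show that $(V,q) \mathrel{\theta_b} (V,r)$. Let $c \in \mcC_V$ with $b \notin F_c$, and put $d \coloneqq c|V$. If $a \in F_d$, then $q(c) = r(c)$. Otherwise neither $a$ nor $b$ is in $F_d$. As $V = V^{a \vee b}$, part \textbf{B} gives $\wh a \cup \wh b \subseteq S_d$. By Proposition~\ref{P:prime}, $a \vee b \notin F_d$. Condition (ii) for $\theta_{a \vee b}$ now gives $s(d) = r(d)$, and so
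\[
q(c) = s(c) = s(d) = r(d) = r(c).
\]

\smallskip
\textbf{F}. \emph{Let $1 \leq k < N$ in Case 1, and let $k = k+1 = \infty$ in Case 2. Then $\theta_a^{k+1} \wedge \theta_b^{k+1} \leq \theta_{a \wedge b}^k$.}

\smallskip
Let $(T,s)$ and $(U,r)$ be related by both $\theta_a^{k+1}$ and $\theta_b^{k+1}$. Then $T \equiv_{a \wedge b} U$. Let $c$ be a chain of length at most $k$ which covers $T^{a \wedge b} = U^{a \wedge b}$, and let $a \wedge b \notin F_c$. Since $F_c$ is a filter, we may assume that $a \notin F_c$. The chain $c$ covers $T$ and $U$. Take $c'$ as in \textbf{C}. Condition (ii) for $\theta_a^{k+1}$ applies to $c'$, and hence
\[
s(c) = s(c') = r(c') = r(c).
\]

\smallskip
\textbf{G}. \emph{If $a \nleq b$, then $\theta_a \nleq \theta_b^1$.}

\smallskip
Choose a maximal pair $\pi = (F,I)$ with $a \in F$ and $b \in I$. Every chain covers the level $T \coloneqq \{\varepsilon\}$. Let $s \in B_T$ be constantly $0$, and let $r \in B_T$ take the value $1$ precisely on the chains beginning with $\pi$. For each such chain $c$ we have $a \in F_c$. So $(T,s) \mathrel{\theta_a} (T,r)$. On the other hand, by~\eqref{E:inI} the chain $c \coloneqq (\pi)$ covers $T^b$. It satisfies $b \notin F_c$ and $s(c) \neq r(c)$. Thus $(T,s)$ and $(T,r)$ are not related by $\theta_b^1$.

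\smallskip
\textbf{H}. \emph{The statements (a) and (b) hold.}

\smallskip
In Case 2, the map $a \mapsto \theta_a$ is a lattice homomorphism by \textbf{E}, \textbf{F} and~\eqref{E:monotone}. It is injective by \textbf{G}, since $\theta_b \leq \theta_b^1$. So $L$ embeds into $\Con A$. Together with Corollary~\ref{C:sound}, this proves (b).

For (a), by the same corollary it suffices to show that each identity $\varphi \leq \psi$ failing in $\mcK_1$ also fails in $\VCon(\mcV_0 \circ \mcW_1)$. Choose $L \in \mcK_1$ and $\mathbf{a} = (a_1,\dots,a_n) \in L^n$ with $\varphi(\mathbf{a}) \nleq \psi(\mathbf{a})$. Carry out the construction of Case 1 with $N$ greater than the height of the term $\psi$, where variables have height $0$. Put $\boldsymbol\theta \coloneqq (\theta_{a_1},\dots,\theta_{a_n})$.

By \textbf{E} and~\eqref{E:monotone}, induction on a lattice term $\chi$ gives
\[
\theta_{\chi(\mathbf{a})} \leq \chi(\boldsymbol\theta).
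\]
If $\chi$ has height at most $j$, where $j < N$, then also
\[
\chi(\boldsymbol\theta) \leq \theta_{\chi(\mathbf{a})}^{N-j}.
\]
This follows by induction on $j$, using~\eqref{E:monotone} for variables and joins, and \textbf{F} with $k = N-j$ for meets. Hence $\varphi(\boldsymbol\theta) \leq \psi(\boldsymbol\theta)$ would imply $\theta_{\varphi(\mathbf{a})} \leq \theta^1_{\psi(\mathbf{a})}$, contrary to \textbf{G}. So $\varphi \leq \psi$ fails in $\Con A$.
\end{proof}

\section{Consequences and examples}\label{S:consequences}

We first check that the two congruence varieties of Theorem~\ref{T:main} are different.

\begin{example}\label{Ex:convex}
Let $L$ be the lattice of convex subsets of the chain $1 < 2 < 3$. For $x = \{2\}$, $y = \{1\}$ and $z = \{3\}$, the left-hand side of~\eqref{E:two} is $\{2\}$ and its right-hand side is $\{1\}$. Thus $L \notin \mcK_2$.

However $L$ satisfies~\eqref{E:one}. An end point of the chain belongs to a join only if it belongs to one of the joinands. So an end point lying in $y \vee (u \wedge (v \vee w))$ lies in $y$, $u \wedge v$ or $u \wedge w$. Now suppose that $2$ belongs to the left-hand side of~\eqref{E:one}. If $2 \in y \cup u$, then $2 \in y \cup (u \wedge x)$. Otherwise both end points lie in $y \vee (u \wedge (v \vee w))$. They then belong to the right-hand side, and by convexity so does $2$. Hence $L \in \mcK_1$.
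\end{example}

This leads to the answer to J\'onsson's question.

\begin{corollary}\label{C:Jonsson}
The varieties $\mcK_1$ and $\mcK_2$ are finitely based congruence varieties, and $\mcD \subsetneq \mcK_2 \subsetneq \mcK_1 \subsetneq \mcL$.
\end{corollary}
\begin{proof}
They are congruence varieties by Theorem~\ref{T:main}. Distributive lattices satisfy~\eqref{E:one} and~\eqref{E:two}. The first inclusion is proper by Theorem~\ref{T:Polin}, and the second by Example~\ref{Ex:convex}. The third is proper since the three atoms of the diamond $M_3$ violate the consequence~\eqref{E:sdjoin} of~\eqref{E:one}.
\end{proof}

In particular, the conclusion of Theorem~\ref{T:FL} cannot be strengthened from semidistributivity to distributivity. That theorem also shows why the two parts of Theorem~\ref{T:main} differ. The lattice of Example~\ref{Ex:convex} is not meet semidistributive, because $\{2\} \wedge \{1\} = \{2\} \wedge \{3\} = \varnothing$ and $\{2\} \leq \{1\} \vee \{3\}$. So it lies in $\mcK_1$, but does not embed into the congruence lattice of any member of $\mcV_0 \circ \mcW_1$.

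Part (b) of Theorem~\ref{T:main} says more than that $\VCon \mcP$ is finitely based, since no homomorphic images are needed to obtain its members.

\begin{corollary}
A lattice embeds into the congruence lattice of a Polin algebra if and only if it satisfies~\eqref{E:one} and~\eqref{E:two}. In particular, the lattices having such an embedding form a variety.
\end{corollary}

A set $\Sigma$ of lattice identities \emph{implies congruence modularity} if each variety whose congruence lattices satisfy $\Sigma$ is congruence modular. By Theorems~\ref{T:Polin} and~\ref{T:DF}, this happens precisely if $\Sigma$ fails in $\VCon \mcP$. The criterion of Day and Freese thus takes the following form.

\begin{corollary}
The least nonmodular congruence variety is defined by~\eqref{E:one} and~\eqref{E:two}. A set of lattice identities implies congruence modularity if and only if one of its members is not a consequence of these two identities.
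\end{corollary}

One also obtains all the congruence varieties that occur under the assumptions of Proposition~\ref{P:sound}(b).

\begin{corollary}
Let $(\mcV,\mcW)$ be a collecting pair of congruence distributive varieties with a term satisfying~\eqref{E:t}. If $\mcU$ is a nontrivial subvariety of $\mcV \circ \mcW$, then $\VCon \mcU$ is either $\mcD$ or $\mcK_2$.
\end{corollary}
\begin{proof}
By Proposition~\ref{P:sound}, $\VCon \mcU \subseteq \mcK_2$. If $\mcU$ is not congruence modular, then equality holds by Theorems~\ref{T:DF} and~\ref{T:main}. Otherwise $\VCon \mcU$ is a nontrivial variety of modular lattices not containing $M_3$, so it equals $\mcD$.
\end{proof}

An identity imposed on all congruence lattices of a variety may force identities that do not follow from it in lattice theory. For instance, the modular law forces the Arguesian law~\cite{FJ76}. Theorem~\ref{T:main}(a) shows that~\eqref{E:one}, like the distributive law, has no such additional consequences.

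\begin{corollary}
A lattice identity holds in every congruence variety satisfying~\eqref{E:one} if and only if it holds in every lattice satisfying~\eqref{E:one}.
\end{corollary}

We do not know whether there are infinitely many finitely based congruence varieties. Iterated Mal'tsev products of congruence distributive varieties are natural candidates for further examples.

\end{document}
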